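\documentclass[prl,onecolumn]{revtex4-1}
\usepackage{amssymb,amsmath,amsfonts}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fin}{F_{\rm in}}

\begin{document}
\title{Inertial Force, Hawking Temperature and Finite Species Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An has proposed that the inertial force on a static probe is a work term of the entanglement first law, provided Casini's form of the Bekenstein bound is saturated. He obtained this for free oscillators with infinitely many species, and later generalizations take saturation as a hypothesis. We remove the hypothesis. For a probe mixed over $M$ copies of an arbitrary, possibly interacting, field theory, we prove that the thermodynamic force converges to the inertial force, and we bound the error at finite $M$. We also prove a converse bound for small $M$. For a heavy probe of local energy $m$, prepared unitarily outside the horizon, we find the force at every $M$. It switches on at $T\log M=m$, where $T$ is the local Hawking temperature, with a universal error-function profile. No ultraviolet cutoff is used.
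\end{abstract}
\maketitle

\section{I. Introduction}

Three subjects meet in the question of when an inertial force is thermodynamic: Entropic Gravity \cite{Jacobson,Verlinde}, the species problem of the Bekenstein bound \cite{MMR,Casini}, and the theory of distinguishing quantum states.

Verlinde \cite{Verlinde} attributed gravity to an entropy gradient. An \cite{An} identified a source for that gradient. A probe held outside a horizon sees the temperature $T=T_H/V(r)$, with $V$ the redshift factor, and the entanglement first law assigns a thermodynamic force $F_M$ to its displacement. For one free quantum mixed over $M$ species, Casini's bound is saturated as $M\to\infty$ \cite{MMR,Casini,HW}. In that limit An found that $F_M$ becomes the inertial force
\begin{equation}
\Fin=m\,\partial_r\log T=-m\,\partial_r\log V,
\label{Fin}
\end{equation}
where the subtracted local energy $m$ carries a Bose or Fermi factor.

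An and Cheng \cite{AnCheng} extended (\ref{Fin}) to general states by assuming saturation along the whole process, and the assumption is kept in \cite{AnLater}. Exact saturation, however, means zero relative entropy, so the state is the vacuum and $m=0$. Approximate saturation does not suffice by itself, because the force involves the \emph{derivative} of the relative entropy.

In information theory the species mixture is known as a convex split \cite{ADJ}. Its distance from the background state has been bounded in terms of R\'enyi divergences and of hypothesis tests \cite{LiYao,ChengGao,CGHHL,Wilde}. Gaussian asymptotics are known for this and related problems \cite{ChengGao,Li,HayashiTan}. Those results concern the value of a divergence. What we add is control of its gradient when the probe moves.

In this paper we prove that $F_M\to\Fin$ for every smoothly displaced probe obeying a third-moment condition. At finite $M$ we obtain, for all $0<s<1$,
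\begin{align}
|F_M-\Fin|&\le \frac{4Tv}{s(1-s)}\;e^{-s(\log M-R_{1+s})/2},\label{main1}\\
|F_M-F_1|&\le \frac{\pi Tv}{s}\;e^{-s(R_{1-s}-\log M)/2}.\label{main2}
\end{align}
Here $R_\alpha$ is the R\'enyi relative entropy of the probe in a single species, and $v$ measures how fast its state changes with $r$. A probe prepared by a unitary outside the horizon and moved at fixed $m$ has $R_1=m/T$ and $F_1=0$. If it is also heavy, with Gaussian energy spread $\delta m$, we show that
\begin{equation}
\frac{F_M}{\Fin}=\Phi\!\left(\frac{T\log M-m}{\delta m}\right)+o(1)
\label{main3}
\end{equation}
uniformly in $M$, where $\Phi$ is the standard normal distribution function. The force law of \cite{An,AnCheng} is the upper end of this curve. We set $c=k_B=\hbar=1$.

\section{II. Thermal Probe States}

Take a static spacetime with a bifurcate Killing horizon. One species is a field theory whose observables outside the horizon form a von Neumann algebra $\A$. For fermions, $\A$ contains the even observables. We assume a cyclic and separating vacuum vector $\Omega$ with modular operator $e^{-\hat H/T_H}$, where $\hat H$ generates the Killing flow. This is the Bisognano--Wichmann property in Rindler space, and the thermal property of the Hartle--Hawking state for a black hole \cite{BW}. The vacuum state on $\A$ is called $\sigma$.

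A probe at position $r$ is a unit vector $\psi_r$, inducing a normal state $\rho$ on $\A$. Mixed probes are included by purification. We assume that $r\mapsto\psi_r$ is continuously differentiable in norm, and put
\begin{equation}
v=2\|\partial_r\psi_r\| .
\end{equation}

Now take $M$ mutually decoupled copies of the theory. Let $\rho_{[j]}$ be the product state with $\rho$ in copy $j$ and $\sigma$ in all the others. As in \cite{MMR,Casini,An}, the states to be compared are
\begin{equation}
\rho_M=\frac1M\sum_{j=1}^M\rho_{[j]},\qquad \sigma_M=\sigma^{\otimes M}.
\end{equation}
Each copy may be interacting, and $\rho$ need not commute with $\sigma$.

\subsection{II.1 Subtracted Energy and Entropy}

Write the Killing energy that the probe adds to the exterior as $mV(r)$. The local energy $m$ is independent of $M$, and we take it to be differentiable in $r$. The subtracted entropy is \cite{Casini}
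\begin{equation}
\Delta S=\frac mT-D_M,\qquad D_M=S(\rho_M\|\sigma_M).
\label{DS}
\end{equation}
With a cutoff this is a difference of von Neumann entropies. In the continuum it is the definition, with $S(\cdot\|\cdot)$ the Araki relative entropy \cite{OP}.

Let $\Pi\in\A$ be the support projection of $\rho$. The relative modular operator $\Lambda$ acts on the closure of $\A\psi_r$. It has $\A\psi_r$ as a form core, and
\begin{equation}
\|\Lambda^{1/2}X\psi_r\|^2=\sigma(X\Pi X^*),\qquad X\in\A .
\label{form}
\end{equation}
Let $Z$ be a random variable with the spectral distribution of $-\log\Lambda$ in $\psi_r$. Then
\begin{equation}
D_1=R_1=\E Z,\qquad R_\alpha=\frac{1}{\alpha-1}\log\E\,e^{(\alpha-1)Z}.
\end{equation}
For density matrices the last expectation is ${\rm Tr}\,\rho^\alpha\sigma^{1-\alpha}$. Our standing assumption is that $\E|Z|^3$ is locally bounded in $r$. In particular $D_M\le D_1<\infty$, by convexity.

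We call the probe \emph{unitary} if $\psi_r=U_r\Omega$ with $U_r\in\A$ unitary. Setting $X=YU_r^*$ in (\ref{form}) shows that $\Lambda$ is then the vacuum modular operator. This gives the known relations (see e.g.\ \cite{CGP})
\begin{equation}
Z=\hat H/T_H,\qquad D_1=m/T .
\label{unitary}
\end{equation}

\subsection{II.2 Entropy Bound at Finite Species Number}

For two normal states $\phi,\tau$ and $\gamma>0$, define
\begin{equation}
h(\gamma)=\max_{0\le P\le1}\,[\phi(P)-\gamma\tau(P)].
\end{equation}
Frenkel's formula \cite{Frenkel}, valid on every von Neumann algebra \cite{CFLS}, states that
\begin{equation}
S(\phi\|\tau)=\int_0^\infty\big[h(\gamma)-(1-\gamma)_+\big]\frac{d\gamma}{\gamma}.
\label{frenkel}
\end{equation}
The maximum is attained at a projection $P_\gamma$. Put $a_\gamma=\phi(P_\gamma)$, which is nonincreasing in $\gamma$, and $b_\gamma=1-a_\gamma$. Comparing $P_\gamma$ with $P=0$ and $P=1$ gives
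\begin{equation}
\gamma\tau(P_\gamma)\le a_\gamma,\qquad b_\gamma\le\gamma\tau(1-P_\gamma),\qquad b_\gamma\le1-h(\gamma)\le\gamma .
\label{basic}
\end{equation}
We need three estimates for the pair $(\phi,\tau)=(\rho_M,\sigma_M)$.

The first two reduce a measurement on $M$ species to an observable of one species, by the orthogonality argument that appears in \cite{Wilde}. For a projection $P$, put $x=\rho_M(P)$ and $y=\sigma_M(P)$. Let $P_j\in\A$ be the result of applying $\sigma$ to every factor of $P$ except the $j$th, so that $0\le P_j\le1$. Define $A=M^{-1}\sum_j(P_j-y)\in\A$.

Placed in factor $j$, the vector $(P_j-y)\Omega$ is the component of $P\Omega^{\otimes M}$ in which that factor alone is orthogonal to $\Omega$. These components are mutually orthogonal, so $\sum_j\sigma((P_j-y)^2)\le y$. Using also convexity of the squared norm and $0\le A+y\le1$, we get
\begin{equation}
\rho(A)=x-y,\qquad \sigma(A^2)\le \frac yM,\qquad \rho(A^2)\le x+y,\qquad\|A\|\le1 .
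\label{A}
\end{equation}

Introduce the decreasing function $g(u)$, which for every real $\zeta$ obeys
\begin{equation}
g(u)=\E\,\frac{1}{1+ue^{-Z}}\le\Pr(Z>\zeta)+\frac{e^\zeta}{u}.
\label{g}
\end{equation}
Apply the Cauchy--Schwarz inequality to $(1+kM\Lambda)^{-1/2}\psi_r$ and $(1+kM\Lambda)^{1/2}A\psi_r$, with $k>0$. By (\ref{form}) and (\ref{A}),
\begin{equation}
(x-y)^2\le g(kM)\,[x+(1+k)y].
\label{CS}
\end{equation}
Next apply H\"older's inequality on the abelian algebra generated by $A$. For $0<s<1$, restriction to a subalgebra does not increase $R_{1+s}$ \cite{Petz}. Since $|A|^{(1+s)/s}\le A^2$,
\begin{equation}
|x-y|^{1+s}\le e^{sR_{1+s}}\,\sigma\big(|A|^{(1+s)/s}\big)^s\le\big(y\,e^{R_{1+s}}/M\big)^s .
\label{holder}
\end{equation}

For $\gamma>1$ choose $P=P_\gamma$. Then $y\le x/\gamma$ by (\ref{basic}), and $x-y\ge x(1-1/\gamma)$. For $\gamma<1$ choose $P=1-P_\gamma$. Then $x\le\gamma y$ and $y-x\ge y(1-\gamma)$. Denote the resulting $x$ by $c_\gamma$, so that $c_\gamma=a_\gamma$ for $\gamma>1$ and $c_\gamma=b_\gamma$ for $\gamma<1$. In both cases (\ref{CS}) and (\ref{holder}) yield
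\begin{align}
c_\gamma&\le\frac{\gamma(1+\gamma+k)}{(\gamma-1)^2}\,g(kM),\label{E1}\\
c_\gamma&\le\frac{\gamma}{|\gamma-1|^{1+s}}\,\big(e^{R_{1+s}}/M\big)^s.\label{E2}
\end{align}

The third estimate comes from an explicit measurement, in the spirit of \cite{Li,PW}. Let $\psi^\zeta$ be the spectral component of $\psi_r$ with $\Lambda<e^{-\zeta}$. By the core property, it can be approximated in form norm by $X\psi_r$ with $X=X\Pi\in\A$. Up to arbitrarily small errors,
\begin{equation}
\|(1-X)\psi_r\|^2\le\Pr(Z\le\zeta),\qquad\sigma(XX^*)\le e^{-\zeta}.
\end{equation}
Let $Q$ be the spectral projection onto $XX^*>\eta^2$. Then $\sigma(Q)\le e^{-\zeta}/\eta^2$. Also $\|(1-Q)X\|\le\eta$, so $\|(1-Q)\psi_r\|\le\Pr(Z\le\zeta)^{1/2}+\eta$.

The projection $P=1-(1-Q)^{\otimes M}$ has $\rho_M(1-P)\le\rho(1-Q)$ and $\sigma_M(P)\le M\sigma(Q)$. Insert it in the definition of $h$, set $\eta^4=\gamma Me^{-\zeta}$, and send the approximation errors to zero. The result is
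\begin{equation}
\sqrt{1-h(\gamma)}\le\sqrt{\Pr(Z\le\zeta)}+2\,(\gamma Me^{-\zeta})^{1/4}.
\label{E3}
\end{equation}

\section{III. Thermodynamics}

\subsection{III.1 Work Term without Saturation}

In terms of subtracted quantities, the work term of \cite{An} is $\delta W=dm-T\,d\Delta S$; see Eq.~(3.30) of \cite{AnCheng}. We use this definition unchanged and write $\delta W=F_M\,dr$. Substituting (\ref{DS}),
\begin{equation}
F_M=\Fin+T\,\partial_rD_M .
\label{identity}
\end{equation}
For a Schwarzschild black hole of mass $\M$,
\begin{equation}
\Fin=-\frac{G\M m}{r^2(1-2G\M/r)} .
\end{equation}
For a unitary probe, (\ref{unitary}) gives $F_1=\partial_rm$, which vanishes when the local energy is held fixed. It remains to control $\partial_rD_M$.

\subsection{III.2 Small Displacement of the Probe}

Let $\phi$ and $\tilde\phi$ be induced by unit vectors $\Psi$ and $\tilde\Psi$, with $d=\|\Psi-\tilde\Psi\|\le1$. Compare both with the same $\tau$. Fix $\gamma_0\ge1$, and for the pair $(\phi,\tau)$ set
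\begin{equation}
q(\gamma)=\begin{cases}\sqrt{b_\gamma},&\gamma<\gamma_0,\\ \sqrt{a_\gamma},&\gamma\ge\gamma_0,\end{cases}
\qquad J=\int_0^\infty q(\gamma)\frac{d\gamma}\gamma .
\end{equation}
Using $P_\gamma$ as a trial operator for $\tilde h$ gives $h-\tilde h\le\phi(P_\gamma)-\tilde\phi(P_\gamma)$. The right side is at most $2d\sqrt{a_\gamma}$, because $\|P_\gamma\tilde\Psi\|\ge\sqrt{a_\gamma}-d$. It is also at most $2d\sqrt{b_\gamma}+d^2$, because $\|(1-P_\gamma)\tilde\Psi\|\le\sqrt{b_\gamma}+d$. Finally, $h-\tilde h\le\gamma$ by (\ref{basic}). Therefore
\begin{equation}
h(\gamma)-\tilde h(\gamma)\le2d\,q(\gamma)+\min(d^2,\gamma)\,\mathbf 1_{\gamma<\gamma_0}.
\label{pointwise}
\end{equation}
Integrating with (\ref{frenkel}),
\begin{equation}
S(\phi\|\tau)\le S(\tilde\phi\|\tau)+2dJ+d^2\big[1+\log(\gamma_0/d^2)\big].
\label{move}
\end{equation}

The state $\rho_M$ is induced by the vector $M^{-1/2}\sum_j|j\rangle\otimes\Omega\otimes\cdots\otimes\psi_r\otimes\cdots\otimes\Omega$, with $\psi_r$ in place $j$ and orthonormal labels $|j\rangle$. For a displacement from $r$ to $\tilde r$ we can thus take $d=\|\psi_r-\psi_{\tilde r}\|$, whatever the value of $M$.

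\subsection{III.3 Inertial Force from Many Species}

Apply (\ref{move}) to $(\rho_M,\sigma_M)$ with $\gamma_0=1$, and call the integral $J_M$. Taking $k=1+\gamma$ in (\ref{E1}),
\begin{equation}
J_M\le\int_0^\infty\min\left\{1,\frac{\sqrt{2\gamma(1+\gamma)\,g((1+\gamma)M)}}{|\gamma-1|}\right\}\frac{d\gamma}\gamma .
\label{JM}
\end{equation}
For $u>1$, (\ref{g}) with $\zeta=\frac12\log u$ gives $g(u)\le\min\{1,\,8\,\E|Z|^3(\log u)^{-3}+u^{-1/2}\}$. The minimum in (\ref{JM}) is therefore $O(\gamma^{1/2})$ near zero and $O((\log\gamma)^{-3/2})$ at infinity, uniformly in $M$. By dominated convergence, $J_M$ is finite and tends to zero, locally uniformly in $r$.

Subdividing an interval of $r$ removes the last term of (\ref{move}). Hence $D_M$ is locally Lipschitz, and all the $F_M$ exist for almost every $r$. At a point where $D_M$ is differentiable, letting $\tilde r\to r$ from either side in (\ref{move}) gives $|\partial_rD_M|\le vJ_M$.

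For an explicit rate, use (\ref{E2}) in place of (\ref{E1}). The integral that arises is
\begin{equation}
\int_0^\infty\frac{d\gamma}{\gamma^{1/2}|\gamma-1|^{(1+s)/2}}
=B\big(\tfrac12,\tfrac{1-s}2\big)+B\big(\tfrac s2,\tfrac{1-s}2\big)\le\frac4{s(1-s)},
\end{equation}
where we used the bound $B(\alpha,\beta)\le1/\alpha+1/\beta$ on the beta function. We have proved:

\medskip\noindent\textbf{Result 1.} \emph{For every probe of Sec.~II, $|F_M-\Fin|\le TvJ_M$ wherever $F_M$ exists, and $J_M\to0$ locally uniformly as $M\to\infty$. If $R_{1+s}$ is finite, the bound (\ref{main1}) holds.}
\medskip

Finiteness of $R_{1+s}$ is an exponential tail condition on $Z$, which a strictly localized probe may fail. Only (\ref{main1}) depends on it.

\subsection{III.4 Loss of the Force for Few Species}

We now compare $F_M$ with $F_1$. By Donald's identity \cite{OP}, every permutation-invariant state $\tau$ satisfies
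\begin{equation}
S(\rho_{[1]}\|\tau)=\chi+S(\rho_M\|\tau),\qquad\chi=S(\rho_{[1]}\|\rho_M).
\label{donald}
\end{equation}
Here $\chi$ is the Holevo information of the species label. The choice $\tau=\sigma_M$ gives $\chi=D_1-D_M$, so $F_M-F_1=-T\partial_r\chi$.

Both arguments of $\chi$ move with the probe. To handle this, mark quantities at $\tilde r$ by a tilde and choose $\tau=\frac12(\rho_M+\tilde\rho_M)$. By monotonicity, $S(\tilde\rho_M\|\tau)$ is at most the corresponding relative entropy for the pure states $\psi_r$ and $\psi_{\tilde r}$. That equals the binary entropy of $\frac12(1-|\langle\psi_r,\psi_{\tilde r}\rangle|)\le d^2/4$, which is $o(d)$. Equations (\ref{donald}) and (\ref{move}) then give
\begin{equation}
\chi-\tilde\chi\le S(\rho_{[1]}\|\tau)-S(\tilde\rho_{[1]}\|\tau)+o(d)\le2dJ+o(d),
\label{chimove}
\end{equation}
where $J$ now belongs to the pair $(\rho_{[1]},\tau)$ and we take $\gamma_0=M$.

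Put $\gamma=uM$ and $\lambda=\frac12\sum_{j>1}(\rho_{[j]}+\tilde\rho_{[j]})$. For $0\le P\le1$ we have $|\rho_{[1]}(P)-\tilde\rho_{[1]}(P)|\le d$, so
\begin{equation}
\rho_{[1]}(P)-\gamma\tau(P)=(1-u)\rho_{[1]}(P)-u\lambda(P)+\theta,\qquad|\theta|\le ud/2 .
\label{objective}
\end{equation}
For $u<1$, compare $P_\gamma$ with an operator $0\le Q\le1$ of the first species. Since $\lambda(Q)=(M-1)\sigma(Q)$ and $\lambda(P_\gamma)\ge0$,
\begin{equation}
(1-u)b_\gamma\le(1-u)\rho(1-Q)+uM\sigma(Q)+ud .
\end{equation}
The quantum Chernoff inequality on von Neumann algebras \cite{Ogata} states that, for $\alpha,\beta>0$,
\begin{equation}
\min_{0\le Q\le1}[\alpha\rho(1-Q)+\beta\sigma(Q)]\le\alpha^{1-s}\beta^s\,\E\,e^{-sZ}.
\end{equation}
With $\epsilon=Me^{-R_{1-s}}$ it gives
\begin{equation}
b_\gamma\le\Big(\frac{u\epsilon}{1-u}\Big)^s+\frac{ud}{1-u},\qquad 0<u<1 .
\end{equation}
For $1<u\le2$, (\ref{objective}) and $h\ge0$ give $a_\gamma\le d/(u-1)$. For $u>2$, (\ref{basic}) and $\rho_{[1]}\le2M\tau$ give $a_\gamma=0$. Hence
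\begin{equation}
J\le\epsilon^{s/2}\int_0^1u^{s/2-1}(1-u)^{-s/2}du+O(\sqrt d)=\frac{\pi\epsilon^{s/2}}{\sin(\pi s/2)}+O(\sqrt d).
\end{equation}
Use $\sin(\pi s/2)\ge s$ in (\ref{chimove}) and let $\tilde r\to r$ from either side.

\medskip\noindent\textbf{Result 2.} \emph{For every probe of Sec.~II, the bound (\ref{main2}) holds wherever $F_M$ and $F_1$ exist.}
\medskip

The two bounds meet at the same threshold. Suppose one species consists of $n$ independent fields and the probe is $\psi_r^{\otimes n}$. Choose the phase so that $\langle\psi_r,\partial_r\psi_r\rangle=0$. Then $R_\alpha\propto n$ and $v\propto\sqrt n$, and $R_\alpha\to D_1$ as $\alpha\to1$ within its range of finiteness. If $(\log M-D_1)/n$ has a negative limit, $F_M-F_1$ is exponentially small in $n$. If the limit is positive and some $R_{1+s}$ is finite, $F_M-\Fin$ is exponentially small.

\subsection{III.5 Crossover for Heavy Probes}

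Call a sequence of probes, labelled by $n$, \emph{heavy} at $r_0$ if the vectors are twice continuously differentiable on a fixed neighbourhood of $r_0$ and satisfy there:
\begin{itemize}
\item[(H1)] $\|\partial_r\psi_r\|^2+\|\partial_r^2\psi_r\|\le Cn$.
\item[(H2)] $\E Z=n\mu(r)$ with $\mu$ continuously differentiable, and $\E|Z-n\mu(r)|^3\le Cn^{3/2}$.
\item[(H3)] Along every sequence $r_n\to r_0$, the variable $(Z-n\mu(r_n))/\sqrt n$ converges in law to a centred Gaussian of variance $w^2>0$.
\end{itemize}
The product probes above are heavy if the constituent is twice continuously differentiable and its $Z$ has a continuously differentiable mean and a continuous positive variance. Indeed, (H1) follows by differentiating the product, (H2) from the Marcinkiewicz--Zygmund inequality, and (H3) from Lyapunov's central limit theorem. An example within a single field is given in Sec.~IV.

Let $M=M_n$ be any sequence for which $F_M(r_0)$ exists. Write $\mu,\mu'$ for the values at $r_0$, and set
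\begin{equation}
\ell=w\sqrt n,\qquad z_n=\frac{\log M-n\mu}{\ell},\qquad z_n^\pm=\max(\pm z_n,0).
\end{equation}
Passing to a subsequence, assume $z_n\to z\in[-\infty,\infty]$. For the pair $(\rho_M,\sigma_M)$ choose $\gamma_0=e^{\ell z_n^-}$ and change variables to $\gamma=\gamma_0e^{\ell t}$. Then
\begin{equation}
\log\gamma=\ell(t+z_n^-),\qquad\log(\gamma M)=n\mu+\ell(t+z_n^+),\qquad\frac{d\gamma}{\gamma}=\ell\,dt .
\end{equation}
We compute the limit of $n^{-1}\partial_rD_M$ in four steps, with $n$ large enough that $\ell\ge1$.

\emph{Step 1: tails at $r_0$.} For $t\ge1$ we have $\gamma>2$. Equation (\ref{E1}) with $k=\gamma$, followed by (\ref{g}), gives
\begin{equation}
q^2\le10\,g(\gamma M)\le10\big[\Pr(Z>n\mu+\ell t/2)+e^{-\ell t/2}\big].
\end{equation}
For $t\le-1$ and $z_n\ge0$, (\ref{basic}) gives $q^2\le\gamma=e^{\ell t}$. For $t\le-1$ and $z_n<0$, (\ref{basic}) and (\ref{E3}) give
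\begin{equation}
q\le\Pr(Z\le n\mu+\ell t/2)^{1/2}+2e^{\ell t/8}.
\end{equation}
By (H2) and Markov's inequality, there is a constant $C_1$ independent of $n$ and $M$ such that
\begin{equation}
q\le C_1(1+|t|)^{-3/2}\quad\text{for all }t.
\label{dom}
\end{equation}

\emph{Step 2: the limit of $h$.} Let $H_n(\xi,t)$ be $h(\gamma)$ evaluated at $r=r_0+\xi/\sqrt n$. If $t<-z^-$, then $\gamma\to0$ and $H_n\to1$ by (\ref{basic}).

If $t>-z^-$, then $\gamma\to\infty$. We use $h\le a_\gamma$ with (\ref{E1}) at $k=\gamma/n$ and (\ref{g}), and then (\ref{E3}) at $\zeta=\log(n\gamma M)$:
\begin{align}
H_n&\le(1+o(1))\big[\Pr\big(Z>\log(\gamma M/n^2)\big)+n^{-1}\big],\\
\sqrt{1-H_n}&\le\Pr\big(Z\le\log(n\gamma M)\big)^{1/2}+2n^{-1/4}.
\end{align}
Here $\log n=o(\ell)$ and $\E Z=n\mu+\sqrt n\,\mu'\xi+o(\ell)$. By (H3) the two bounds have matching limits, and
\begin{equation}
H_n(\xi,t)\to1-\Phi(t+z^+-\mu'\xi/w).
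\end{equation}

\emph{Step 3: the limit of its derivative.} By (H1), $|\partial_r^2\rho_M(P)|\le2Cn$ for all $0\le P\le1$, while $\sigma_M(P)$ does not depend on $r$. Thus $H_n+C\xi^2$ is a supremum of convex functions of $\xi$, and is itself convex. When convex functions converge pointwise to a differentiable function, their one-sided derivatives converge to its derivative \cite{Rock}. The right and left $r$-derivatives at $r_0$ therefore obey
\begin{equation}
n^{-1/2}\,\partial_\pm h\to\frac{\mu'}{w}\,\Phi'(t+z^+)\,\mathbf 1_{t>-z^-},\qquad t\ne-z^-.
\label{dh}
\end{equation}

\emph{Step 4: integration.} At fixed $n$, write $D_M(r)-D_M(r_0)$ by means of (\ref{frenkel}) and divide by $|r-r_0|$. Since $d\le\sqrt{Cn}\,|r-r_0|$, (\ref{pointwise}) bounds the integrand below by $-2\sqrt{Cn}\,q$, up to a term that vanishes as $r\to r_0$ both pointwise and in integral. Fatou's lemma on each side of $r_0$ gives
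\begin{equation}
w\int n^{-1/2}\partial_+h\;dt\;\le\;\frac{\partial_rD_M}{n}\;\le\;w\int n^{-1/2}\partial_-h\;dt ,
\end{equation}
together with $\pm n^{-1/2}\partial_\pm h\ge-2\sqrt C\,q$. By (\ref{dom}) we may apply Fatou's lemma again as $n\to\infty$. With (\ref{dh}), both sides lead to the same value:
\begin{equation}
\frac{\partial_rD_M}{n}\to\mu'\int_{-z^-}^\infty\Phi'(t+z^+)\,dt=\mu'\,[1-\Phi(z)].
\end{equation}
By (\ref{identity}), $Tn\mu'=F_1-\Fin$. Every sequence $M_n$ has a subsequence of the kind considered, so the convergence is uniform in $M$.

\medskip\noindent\textbf{Result 3.} \emph{For a probe that is heavy at $r_0$,}
\begin{equation}
F_M=\Phi(z_n)\,\Fin+[1-\Phi(z_n)]\,F_1+o(n),
\end{equation}
\emph{uniformly over all $M$ for which $F_M(r_0)$ exists. If the probe is unitary, $m$ is held fixed and $V'(r_0)\ne0$, this is (\ref{main3}) with $\delta m=Tw\sqrt n$.}

\section{IV. Reading the Result}

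\paragraph{Mass without a thermal factor}
Take a free scalar field and smooth, compactly supported classical data $f_r$ near the radius $r$, depending smoothly on $r$. Normalize their Killing energy to $m_0V(r)$. The Weyl operator of $\sqrt n f_r$ creates a strictly localized unitary probe. Its mean energy is the classical one, so $m=nm_0$ at every temperature.

These coherent states have the same overlaps as $n$-fold products of the $n=1$ state, which gives (H1) after a choice of phase. Every cumulant of $\hat H$ is $n$ times a continuous function of $r$, which gives (H2) and (H3). Thus (\ref{main3}) applies, and the limiting force contains the classical mass with no Bose factor. Statistics survives in the width of the crossover. For a packet concentrated near the local frequency $\omega$, the thermal two-point function gives $\delta m^2\simeq m\omega\coth(\omega/2T)$.

\paragraph{The single-frequency model}
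The model of \cite{An} uses a sharp frequency, and its vacuum distribution changes with $r$. It therefore needs a separate calculation, which can be done exactly. Take upper signs for bosons and lower signs for fermions, and let $\nu=1/(e^{\omega/T}\mp1)$. The excited state is the thermal state weighted by the particle number $\N$. It has $m=\omega(1\pm\nu)$ and $F_M=T\partial_r\langle\log\N\rangle_1$. We have
\begin{equation}
\langle u^{\N-1}\rangle_1=[1\pm\nu(1-u)]^{\mp M-1},\qquad
\log\N=\int_0^1\frac{1-u^{\N-1}}{-\log u}\,du .
\end{equation}
Since $T\partial_r\nu=\nu\Fin$, differentiating with respect to $\nu$ gives
\begin{equation}
\frac{F_M}{\Fin}=(M\pm1)\,\nu\int_0^1\frac{1-u}{-\log u}\,[1\pm\nu(1-u)]^{\mp M-2}\,du .
\label{exact}
\end{equation}
The function $(1-u)/(-\log u)$ rises from $0$ to $1$ and has integral $\log2$. The remaining weight has total mass $1-(1\pm\nu)^{\mp M-1}$ and concentrates at $u=1$ as $M\to\infty$. So the ratio tends to $1$ in that limit, as found in \cite{An}. At finite $M$,
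\begin{equation}
0\le F_M/\Fin\le\min\{1,(M+1)\,\nu\log2\}.
\end{equation}
The ratio thus tends to zero as $T\to0$ at fixed $M$, and the limits of many species and low temperature do not commute. The scale $\log M\simeq\omega/T$, known for the entropy from \cite{MMR,Casini}, governs the force as well.

\section{V. Implications and Discussion}

First, the entropy behind the force has an operational meaning. For a unitary probe, (\ref{DS}), (\ref{unitary}) and (\ref{donald}) give $\Delta S=\chi$. At fixed $m$ the force is $-T\partial_r\chi$, which measures how fast the thermal atmosphere hides the species label as the probe is lowered. Far enough out, the label is fully readable, $\chi$ has reached $\log M$, and the force disappears.

Second, the mechanism has a definite range. For a heavy unitary probe outside a Schwarzschild black hole, with $T_H\log M<m$, the crossover is centred at
\begin{equation}
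r_*=\frac{2G\M}{1-(T_H\log M/m)^2}.
\end{equation}
Near the horizon this is a proper distance $\log M/(2\pi m)$. The mechanism covers the whole exterior only if $\log M\gtrsim m/T_H$. The condition $m=T\log M$ says that the free energy of the object vanishes, a balance familiar from the buoyancy argument of \cite{UW} and the highly entropic objects of \cite{MS}.

Third, the dependence on $M$ does not conflict with the equivalence principle. The Killing energy $mV(r)$ and its gradient are the same for every $M$. What changes is how that gradient divides between entropy and relative entropy in (\ref{DS}).

As in \cite{An,AnCheng}, the metric is an input and backreaction is neglected. We have assumed that different species do not interact with each other. The threshold also refers to one species label carried by the whole probe. If a body consists of independent parts, each mixed over its own set of species, the forces add and the results apply to each part separately. Mutually interacting species, and mixtures over momenta within one interacting field, remain open.

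In summary, the force law that had been obtained by assuming saturation holds as a limit for general probes in general field theories. The error at finite species number is bounded explicitly, and for heavy probes the full dependence on $M$ follows one Gaussian distribution function.

\end{document}
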